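\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}\newcommand{\I}{\mathbb{I}}\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\fP}{\mathfrak{P}}\newcommand{\fI}{\mathfrak{I}}
\newcommand{\f}{\mathbf{f}}\newcommand{\e}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\U}{\mathrm{U}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\len}{\operatorname{length}}
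\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fr}{\mathrm{Frob}}

\begin{document}
\title{\textsc{A Short Proof of Wan's Divisibility for Rankin--Selberg $p$-adic $L$-functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wan proved one divisibility in the Iwasawa main conjecture for the product of a Hida family with a CM family of larger weight. We give a short proof of his theorem, in both its three-variable and its two-variable form. We still use Eisenstein congruences on $\U(3,1)$, but we construct no Eisenstein measure and compute no Fourier--Jacobi coefficient. Instead we restrict the Klingen--Eisenstein series to the definite group $\U(3)$. It unfolds along a single orbit, and the $p$-adic $L$-function appears as a denominator.
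\end{abstract}

\section{Introduction}
Since the work of Ribet, Mazur and Wiles, lower bounds for Selmer groups have come from congruences between Eisenstein series and cusp forms. In higher rank the hard step is usually to show that the Eisenstein family stays non-zero modulo each divisor of its constant term. Skinner and Urban \cite{SU} did this on $\U(2,2)$ with Fourier coefficients, and Wan \cite{Wan} did it on $\U(3,1)$ with Fourier--Jacobi coefficients. We show that on $\U(3,1)$ values at CM points are enough.

We first state the results. Let $p\geq5$ split as $v_0\bar v_0$ in an imaginary quadratic field $\K$, with $v_0$ given by a fixed isomorphism $\C\simeq\C_p$. Let $\Psi_\K:G_\K\to\Gamma_\K$ be the projection to the Galois group of the $\Z_p^2$-extension. Write $\epsilon$ and $\omega$ for the cyclotomic and Teichm\"uller characters.

Let $\f$ be an ordinary Hida family, new of square-free tame level $N$, which passes through the stabilization of a newform $f\in S_2(\Gamma_0(N))$. We extend scalars to the integers $\cO$ of a finite extension of $\hat\Q_p^{ur}$. We write $\I$ for the resulting normal coefficient ring ($\hat\I^{ur}$ in \cite{Wan}), and $R=\I[[\Gamma_\K]]$. Let $\xi$ be a Hecke character of $\K$ of infinity type $(\frac\kappa2,-\frac\kappa2)$, whose conductor has exponent at most one at $v_0$ and $\bar v_0$. We assume throughout that $\kappa>0$ and $\kappa\equiv0\pmod{2(p-1)}$. Put
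\[M=\rho_\f^\vee\otimes\xi\,\Psi_\K\,\epsilon^{\kappa/2-1},\qquad \mathbf A=M^\vee(1)\otimes_RR^*,\]
where $Z^*=\mathrm{Hom}_{\cO,\mathrm{cont}}(Z,\mathrm{Frac}(\cO)/\cO)$. Let $X$ be the dual of the group of classes in $H^1(\K,\mathbf A)$ that are unramified at every finite place except $\bar v_0$. Complex conjugation identifies it with the module $X_{\f,\K,\xi}$ of \cite{Wan}. Let $\cL\in\mathrm{Frac}(R)$ be Hida's $p$-adic $L$-function with CM periods, denoted $\cL^{Hida}_{\f,\xi,\K}$ there. Let $X_f$ and $\cL_f$ be the corresponding objects for $f$.

\begin{theorem}[Wan]\label{T1}
Assume the following.
\begin{itemize}
\item[(a)] $\xi|_{\A_\Q^\times}=\omega\circ\mathrm{Nm}$, and $\xi$ is ramified only at split primes.
\item[(b)] $\bar\rho_\f|_{G_\K}$ is irreducible, and $\bar\rho_\f$ is ramified at some $q\mid N$ not split in $\K$.
\item[(c)] The CM form of $\xi$ is residually absolutely irreducible and $p$-distinguished.
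\item[(d)] The local root numbers $\varepsilon(\pi_{f,v},\xi_v,\frac12)$ equal $1$ at all non-split $v$. They are taken as in \cite{Hs3}, that is, for the self-dual twist.
\end{itemize}
Then $\cL\in R$ and $\mathrm{char}_R(X)\subseteq(\cL)$.
\end{theorem}

\begin{theorem}[Wan]\label{T2}
Assume that $\xi\epsilon^{\kappa/2}\omega^{-1}$ factors through $\Gamma_\K$, that $\bar\rho_f|_{G_\K}$ is irreducible, and that some $q\mid N$ is not split in $\K$. Then $\mathrm{char}(X_f)\subseteq(\cL_f)$ as fractional ideals of $\cO[[\Gamma_\K]][1/p]$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Wan}. Both follow quickly from the next statement.

\begin{theorem}\label{T3}
Assume (a) above, that $\bar\rho_\f$ is irreducible, and that some $q\mid N$ is not split in $\K$. Then $\ord_\fP\cL\leq\len X_\fP$ for every height one prime $\fP$ of $R$ with $\fP\cap\I=0$.
\end{theorem}

Wan builds the Klingen family by pulling back a Siegel--Eisenstein measure from $\U(3,3)$. He controls it by families of theta functions, the formulas of Rallis and Ichino, and several non-vanishing theorems modulo $p$. Castella, Liu and Wan \cite{CLW} extend that method to non-ordinary forms. For the trivial branch character, and under the Heegner hypothesis, there are two-variable results in \cite{BCS,YZ}. They transport the divisibility from $\U(2,2)$ by means of Beilinson--Flach elements, and they do not cover the characters of Theorem \ref{T1}.

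Our proof has three steps.

(1) We take the convergent Eisenstein series $E$ whose constant term is just the inducing form $f_H$ on $\U(2)$. For a form $\Phi$ in a representation $\Pi$ of the definite group $\U(3)$, unfolding gives an identity of the shape
\[\int_{[\U(3)]}E\,\Phi=\frac{L(s+\frac12,\Pi\times\tau)}{L(s+1,\pi^\vee\times\tau)\,L(2s+1,\tau')}\int_{[\U(2)]}f_H\,\Phi .\]
By Serre--Tate theory the left side is $p$-adically bounded in terms of $E$. So the denominator on the right divides the product of the numerator and the Eisenstein ideal.

(2) We do not try to make the numerator a unit. Twisting $\Phi$ by a character of the determinant translates the numerator in the anticyclotomic direction and leaves the denominator unchanged. In this way the numerator can be moved off a given prime, up to one Euler factor at $q$.

(3) A determinant argument bounds the Eisenstein ideal by the product of two characteristic ideals, one for each $L$-function in the denominator. We do not need these two $L$-functions to be coprime.

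\begin{remark}
No result proved in \cite{Wan} is used. Like Wan, we quote the $p$-adic $L$-functions of Hida and Katz, Hida theory and Galois representations for $\U(3,1)$, and work of Hsieh on $\mu$-invariants. We also quote the Gan--Gross--Prasad theorem for $\U(2)\times\U(3)$, once, to know that one complex period is non-zero. For Theorem \ref{T2}, at finitely many primes $\fP$, we use one consequence of the endoscopic classification, Theorem \ref{Gal}(4).
\end{remark}

\begin{remark}
The individual tools are known. Measuring congruences by denominators is Harder's point of view. The unfolding is the simplest case of \cite{GPSR,JZ}. Serre--Tate expansions at CM points are used as in \cite{Ka78}. The interpolation of periods along an open orbit follows \cite{KMS,Liu}, and the use of Godement sections is close to \cite{LLSS}. Step (3) combines the matrix algebras of \cite{BC09} with the Fitting ideal argument of Mazur and Wiles. A congruence argument on $\U(3,1)$ needing only non-vanishing in characteristic zero also occurs in the $p$-converse theorem announced by OpenAI (see \cite{BT}). It uses theta lifts and their Fourier--Jacobi coefficients.
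\end{remark}

Sections 2 and 3 collect background and construct $\Phi$. Section 4 defines the Eisenstein series, and Section 5 computes its period. Section 6 contains steps (1) and (2) in $p$-adic families. Section 7 contains step (3) and the proofs of the theorems.

\section{Background}
We assume the hypotheses of Theorem \ref{T3}. The reciprocity map sends uniformizers to geometric Frobenius elements. We identify algebraic Hecke characters with Galois characters, so that $|\cdot|=\epsilon$. Infinity type $(a,b)$ means $z^a\bar z^b$, and $c$ is complex conjugation. Local $\gamma$-factors refer to the standard additive character $\psi$ of $\Q_p$. Since $p\notin\fP$, we may enlarge $\cO$ freely.

Let $\Sigma$ be a finite set of primes containing those that divide $2pN\,\mathrm{disc}(\K)\,\mathrm{cond}(\xi)$, and at least one split prime other than $p$. Put $S=\Sigma\setminus\{p\}$ and $s=\frac{\kappa-3}2$. As $\kappa\geq8$, we have $s\geq\frac52$.

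\subsection{$p$-adic Families}
Let $\rho^\dagger$ be the twist of $\rho_\f^\vee$ by a character of $\Gamma_\Q$ that has determinant $\epsilon$. Decompose $\Gamma_\K=\Gamma^+\times\Gamma^-$, and absorb this twist into the cyclotomic variable. Then
\[M=\rho\otimes\chi,\qquad\rho=\rho^\dagger\otimes\nu,\qquad\chi=\xi\,\epsilon^{\kappa/2-1}\theta,\]
where $\theta$ and $\nu$ are the universal characters of $\Gamma^+$ and $\Gamma^-$. By (a), $\chi\chi^c$ is the restriction of a character $\Theta$ of $\Gamma_\Q$, which identifies $\cO[[\Gamma_\Q]]$ with $\cO[[\Gamma^+]]$. Put
\[\chi_3=\chi^c,\qquad\chi_4=\epsilon\chi^{-1},\qquad\sigma_0=\rho\oplus\chi_3\oplus\chi_4,\qquad\vartheta=\epsilon\Theta^{-1}.\]
Thus $M^\vee(1)=\mathrm{Hom}(\rho,\chi_4)$, and $\vartheta$ is the odd extension of $\chi_4/\chi_3$ to $G_\Q$.

Let $\delta_1$ and $\delta_2$ be the ordinary sub and quotient characters of $\rho|_{G_{v_0}}$. Let $\delta_3,\delta_4$ be the restrictions of $\chi_3,\chi_4$ to $G_{v_0}$. Define characters $\Q_p^\times\to R^\times$ by
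\begin{equation}\label{alpha}
\alpha=(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(\delta_1\epsilon^{-1},\ \delta_2,\ \delta_3\epsilon,\ \delta_4\epsilon^{-2}).
\end{equation}

Let $\cX^-$ be the set of points of $\I[[\Gamma^-]]$ at which $\f$ has weight two and is not special at $p$, and $\nu$ has finite order. Let $\cX$ be the set of points $\phi$ of $R$ above $\cX^-$ at which $\theta$ has finite order and the Euler factors of $M_\phi$ above $p$ are trivial. Both sets are Zariski dense and stable under Galois conjugation over $\cO$.

For $\phi\in\cX$ let $\pi_\K$ be the unitary cuspidal representation of $\GL_2/\K$ attached to $\rho_\phi$, and let $\pi_p$ be its component at $v_0$. Put
\[\tau=\chi_{3,\phi}|\cdot|^{-s-1/2},\qquad\tau'=\tau|_{\A_\Q^\times},\qquad\mu_1=\tau_{v_0}|\cdot|^s,\qquad\mu_2=\tau_{\bar v_0}^{-1}|\cdot|^{-s},\qquad\beta=\mu_2|\cdot|^{-3/2}.\]
The character $\tau$ has infinity type $(-\frac\kappa2,\frac\kappa2)$. We write $\Ind$ for \emph{unnormalized} induction from the lower triangular Borel subgroup $B^-$. Then at $\phi$
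\begin{equation}\label{local}
\pi_p=\Ind(\alpha_1,\alpha_2),\qquad\alpha_3=\mu_1|\cdot|^{3/2},\qquad\alpha_4(d)=\beta(d)d^{-\kappa}.
\end{equation}
Let $\mathsf N$ be the upper triangular unipotent group. The \emph{standard vector} of an induced representation is the function supported on $B^-\mathsf N(\Z_p)$ and equal to $1$ on $\mathsf N(\Z_p)$.

\subsection{$p$-adic $L$-functions}\label{Lf}
The sign $\doteq$ means equality up to a constant in $\C_p^\times$ independent of $\phi$, and later also of the level $n$.

Up to a unit, $\cL$ is defined as the product of Hida's function \cite[Theorem I]{Hi91}, the class number of $\K$, and the anticyclotomic Katz function of the CM family. By \cite[Theorem 7.1]{HT} the last two factors replace Hida's Petersson period by a CM period. The denominator of $\cL$ lies in $\cO[[\Gamma^-]]$. For $w$ above $S$, with inertia group $\mathcal I_w$, put $\mathrm{Eul}_w=\det(1-\Fr_w\mid M^{\mathcal I_w})$, and let $\cL^\Sigma=\cL\prod_w\mathrm{Eul}_w$. On $\cX$ the interpolation formula reads
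\begin{equation}\label{L}
\phi(\cL^\Sigma)\doteq\frac{L^\Sigma(s+1,\pi_\K^\vee\times\tau)}{\gamma(1,\pi_p\otimes\mu_2^{-1})}.
\end{equation}
The inverse $\gamma$-factor is, up to a fixed sign, the product of the two $\varepsilon$-factors written in \cite{Wan}. The Euler product converges, so these values are non-zero. In particular $\cL_f\neq0$.

For non-empty $S'\subseteq S$, let $\zeta^{S'}$ be the Kubota--Leopoldt zeta function evaluated at $\Theta$, with the Euler factors at $S'$ removed. If $\gamma_0$ generates $\Gamma_\Q$, the von Staudt--Clausen theorem gives
\begin{equation}\label{zeta}
\zeta^{S'}=\text{unit}\cdot(\Theta(\gamma_0)-1)^{-1}\prod_{\ell\in S'}(1-\Theta(\Fr_\ell))\in R.
\end{equation}
By the functional equation,
\begin{equation}\label{D}
\phi(\zeta^S)\doteq\frac{L^\Sigma(2s+1,\tau')}{\gamma(1,\mu_1\mu_2^{-1})}.
\end{equation}

\subsection{Control of Selmer Groups}
Let $X^\Sigma$ be the dual of the kernel of $H^1(G_{\K,\Sigma},\mathbf A)\to H^1(G_{v_0},\mathbf A)$. For $w\nmid p$ the dual of $H^1(\mathcal I_w,\mathbf A)^{\Fr_w}$ is $M^{\mathcal I_w}/(\Fr_w-1)$. Hence at every height one prime
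\begin{equation}\label{imprim}
\len X^\Sigma_\fP\leq\len X_\fP+\sum_w\ord_\fP\mathrm{Eul}_w .
\end{equation}
The same holds for $f$.

\begin{lemma}\label{dist}
Let $\mathfrak p$ be a prime of $R$ such that $R/\mathfrak p$ is not finite over $\I$; for example, any prime of height one.
\begin{itemize}
\item[(1)] The $\delta_i$ are pairwise distinct modulo $\mathfrak p$. In particular $H^0(G_{v_0},\mathbf A)$ is killed by an element outside $\mathfrak p$.
\item[(2)] If $\mathfrak p\cap\I$ is the prime $\wp$ of $f$, then $(X^\Sigma/\wp X^\Sigma)_{\mathfrak p}\simeq(X_f^\Sigma)_{\mathfrak p}$.
\end{itemize}
\end{lemma}
\begin{proof}
On inertia, $\delta_1/\delta_2$ and $\delta_4/\delta_3$ reduce to $\omega$ modulo the maximal ideal. For $i\leq2<j$, the ratio $\delta_i/\delta_j$ is an $\I$-valued character times $\nu\theta^{\pm1}$. The image of $G_{v_0}$ in $\Gamma_\K$ has finite index. So a quotient of $R$ in which this ratio is trivial is finite over $\I$. This proves (1).

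Let $y\in\I$ be a uniformizer of $\I_\wp$. By the sequence $0\to\mathbf A[y]\to\mathbf A\to\mathbf A\to0$, the Selmer group of $\mathbf A[y]$ maps to the $y$-torsion of that of $\mathbf A$. The kernel and cokernel are subquotients of $H^0(G_{v_0},\mathbf A)$. Now (2) follows from (1).
\end{proof}

Let $Y^{S'}$ be the dual of the group of classes in $H^1(\Q,\vartheta\otimes R^*)$ that are trivial at $p$ and unramified outside $S'\cup\{p\}$.

\begin{lemma}\label{Y}
We have $\len Y^{S'}_\fP\leq\ord_\fP\zeta^{S'}$.
\end{lemma}
\begin{proof}
Consider the maximal abelian pro-$p$ extension of $\Q(\mu_{p^\infty})$ that is split at $p$ and unramified outside $S'$. Let $Z$ be the $\omega$-part of its Galois group. By Shapiro's lemma, $Y^{S'}$ is the base change of $Z(-1)$ along the flat map $\Theta^{-1}$. The $\omega$-part of the class group vanishes by Stickelberger's theorem. So by class field theory $Z$ is generated by tame inertia, and is a quotient of $\bigoplus_{\ell\in S'}\Z_p(1)\otimes\Z_p[\Gamma_\Q/\langle\Fr_\ell\rangle]$. The global roots of unity give a copy of $\Z_p(1)$ in the kernel. Compare with \eqref{zeta}.
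\end{proof}

\section{Unitary Groups}
\subsection{Groups}
Let $D\supset\K$ be the quaternion algebra ramified at $q$ and $\infty$. Let $W$ be $D$, viewed as a Hermitian plane over $\K$ by the reduced norm. Put $V'=W\oplus\K e_3$ and $V=V'\oplus\K e_4$, where $e_3$ and $e_4$ have norms $1$ and $-1$. Let
\[H=\U(W)\ \subset\ G'=\U(V')\ \subset\ G=\U(V).\]
Using $v_0$ and a basis $e_1,e_2$ of a self-dual lattice in $W$, we identify their $\Q_p$-points with $\GL_2\subset\GL_3\subset\GL_4$. For a column vector $x\in\Q_p^3$ put $n(x)=\left(\begin{smallmatrix}1_3&x\\0&1\end{smallmatrix}\right)$. Write $e_i^*$ for the standard row vectors.

Let $P$ be the stabilizer of the isotropic line through $e_0=e_3+e_4$. Its Levi quotient is $\K^\times\times H$, where $\K^\times$ records the action on $e_0$. Every rational isotropic line has a unique generator $v+e_4$ with $v\in V'$ of norm one. So Witt's theorem gives
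\begin{equation}\label{Witt}
G(\Q)=P(\Q)G'(\Q),\qquad P\cap G'=H.
\end{equation}
Let $w_0\in\GL_4(\Z_p)$ send $e_3$ to $e_0$ and fix the other basis vectors.

\subsection{Nearly Ordinary Forms}
A \emph{form of weight $\kappa$} is an automorphic form on $G$ that depends on $g_\infty$ through a holomorphic function of $g_\infty e_4$, homogeneous of degree $-\kappa$. Let $t=\diag(a,d)$, with $a\in\GL_3(\Q_p)$, be a diagonal matrix that contracts $\mathsf N(\Z_p)$. On $\mathsf N(\Z_p)$-invariant forms of weight $\kappa$, Hida's normalized operator is
\[U_t=|\det(a/d)|\,d^{-\kappa}\sum_{u\in\mathsf N(\Z_p)/t\mathsf N(\Z_p)t^{-1}}ut .\]
Let $\mathcal H$ be the $R$-algebra generated by the $U_t$ and by the spherical operators at split primes outside $\Sigma$.

We quote the following from \cite[\S\S3--4, Theorems 4.21 and 4.26]{Hs1}. It is stated there for $\mathrm{GU}(3,1)$, whose Igusa tower contains that of $G$ as an open and closed part.

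\begin{theorem}[Hida, Hsieh]\label{Hida}
Fix a neat tame level $U^p$, hyperspecial outside $\Sigma$. The module $\cM$ of $R$-adic ordinary forms of weight $\alpha$ and its cuspidal submodule $\cM^0$ are finite and free over $R$. Write $\cM_\phi=\cM\otimes_{R,\phi}\C_p$.
\begin{itemize}
\item[(1)] For $\phi\in\cX$, a form of weight $\kappa$ and level $U^p\mathsf N(\Z_p)$ on which each $U_t$ acts by $\alpha_\phi(t)$ belongs to $\cM_\phi$.
\item[(2)] Let $g\in G(\A_f^p)$ run over representatives of the cusps. Up to fixed non-zero scalars, the constant terms $h\mapsto E_P(hgw_0)$ interpolate to an exact sequence of free modules
\[0\to\cM^0\to\cM\to\textstyle\bigoplus_g\cM_{H,g}\to0 .\]
Here $\cM_{H,g}$ consists of the $R$-adic ordinary forms on $H$ of weight $(\alpha_1,\alpha_2)$ and of the tame level determined by $g$.
\item[(3)] At a point whose weight is algebraic and very regular, $\cM^0_\phi$ is the space of classical ordinary cusp forms.
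\end{itemize}
\end{theorem}

The ring $R$ is finite over the power series ring in three of the four weight variables. The fourth variable only twists by characters of the determinant. So the points in (3) are Zariski dense. At these points $\mathcal H$ acts semisimply, because the ordinary part of an irreducible representation of $\GL_4(\Q_p)$ has dimension at most one. Hence the image $\T$ of $\mathcal H$ in $\mathrm{End}_R(\cM^0)$ is reduced, and classical points are dense in each of its components.

\subsection{Values at CM Points}
Let $\mathcal C$ be a compact open set of row vectors in $\Z_p^3$. Write $\mathbf 1_{\mathcal C}(y)=\int k_{\mathcal C}(x)\psi(yx)\,dx$, and put $[\mathcal C]=\int k_{\mathcal C}(x)\,n(x)\,dx$.

\begin{lemma}\label{ST}
There is a constant $\Omega\in\C_p^\times$ with the following property. For every $g\in G'(\A_f)$ and every $\mathcal C$, there is an $R$-linear map $\cM\to R\hat\otimes_\cO\cO_{\C_p}$ whose specialization at any $\phi\in\cX$ sends a form $E$ as in Theorem \ref{Hida}(1) to $\Omega\cdot([\mathcal C]E)(g)$.
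\end{lemma}
\begin{proof}
Take the point $\C e_4$ of the symmetric domain, with level structure $gn(x)$. It gives an abelian variety isogenous to a product of four elliptic curves with CM by $\K$, so it has ordinary reduction. Its $v_0$-adic Tate module is $g_pn(x)\Z_p^4$, and the multiplicative part is the intersection of this lattice with $V'_{v_0}$. The element $g_pn(x)$ trivializes this part and the \'etale quotient. We thus obtain an $\cO_{\C_p}$-point of the Igusa tower.

For $x=0$ the $p$-divisible group splits, so this point is a canonical lift. Changing $x$ keeps both graded pieces and their trivializations, and changes the extension class by $x\in(\Q_p/\Z_p)^3$. So these are the torsion points of the Serre--Tate torus $\hat{\mathbb G}_m^3$ at $g$ \cite{Ka81}.

An integral $p$-adic form restricts to a power series on this torus, that is, to an integral measure on $\Z_p^3$. Its value at $gn(x)$ is the integral of $\psi(yx)$. The required map takes the measure of $\mathcal C$.

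Finally, a form of weight $\kappa$ is a section of the $\kappa$-th power of the rank one part of the Hodge bundle. The complex and $p$-adic trivializations of this line depend only on the vector $e_4\in V/V'$, which every $gn(x)$ fixes. So the $p$-adic and complex values differ by a single CM period $\Omega$.
\end{proof}

\subsection{Galois Representations}
We normalize Galois representations by twisting the base change by $|\det|^{1/2}$. For $g\in G_\K$ put $g^*=\epsilon(g)\,cg^{-1}c$, and extend this linearly to group algebras. Formula \eqref{alpha}, with $U_t$ in place of $\alpha(t)$, defines characters $G_{v_0}\to\T^\times$. We denote them also by $\delta_i$.

\begin{theorem}\label{Gal}
A classical point of $\T$ of very regular weight has a semisimple representation $\sigma:G_{\K,\Sigma}\to\GL_4(\C_p)$, matching the Hecke eigenvalues, with these properties.
\begin{itemize}
\item[(1)] $\sigma|_{G_{v_0}}$ is upper triangular with diagonal $(\delta_1,\dots,\delta_4)$.
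\item[(2)] $\sigma(g^*)$ is the adjoint of $\sigma(g)$ for a non-degenerate symmetric form.
\item[(3)] For split $w$ outside $\Sigma$, the eigenvalues of $\sigma(\Fr_w)$ have complex absolute value between $(\mathrm{Nm}\,w)^{-2}$ and $\mathrm{Nm}\,w$.
\item[(4)] At the place above $q$, the Frobenius-semisimple Weil--Deligne representation of $\sigma$ is not of the form $r\oplus(r^c)^\vee(1)$ with $\dim r=2$.
\end{itemize}
\end{theorem}

For existence and (1), see \cite{Sk} and \cite[Theorem 2.4]{Th}. Part (2) is the sign theorem of \cite{BC11}. Part (3) is the trivial bound for unitary Satake parameters. For (4), the local parameter is that of a representation of $G(\Q_q)$, by \cite{Car} and the endoscopic classification \cite{Mok,KMSW,CZ}. Since $V_q$ has Witt index one, this parameter cannot factor through the Siegel Levi subgroup.

As usual, the traces glue to a continuous $\T$-valued pseudo-character.

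\subsection{An Auxiliary Form on $\U(3)$}
We need the following case of the Gan--Gross--Prasad conjecture. The global statement is in \cite{BCZ}, the local one in \cite{BP}, the unramified test vectors in \cite{Har}, and base change in \cite{Ro}.

\begin{theorem}\label{GGP}
Let $\eta_1,\eta_2,\eta_3$ be Hecke characters of $\K$ that are trivial on $\A_\Q^\times$ and unramified outside $\Sigma$, of infinity types $(1,-1)$, $(0,0)$, $(-1,1)$. Suppose that $L(\frac12,\pi_{f,\K}\times\eta_i)\neq0$ for each $i$. Then there are a positive definite Hermitian plane $W_1$ and automorphic representations of $\U(W_1)$ and $\U(W_1\oplus\K e_3)$ with these properties.
\begin{itemize}
\item They are trivial at infinity, and their base changes are $\pi_{f,\K}$ and $\eta_1\boxplus\eta_2\boxplus\eta_3$.
\item The $\U(W_1)$-period is non-zero on some vectors that are spherical outside $\Sigma$.
\item $W_1$ is anisotropic at a non-split prime $\ell$ exactly when $\prod_i\varepsilon_\ell(\frac12,\pi_{f,\K}\times\eta_i)=-1$.
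\end{itemize}
\end{theorem}

Let $\mathfrak q$ be the place of $\K$ above $q$. The family is special at $q$, so $\rho|_{G_{\mathfrak q}}$ has constituents $\eta_0\epsilon$ and $\eta_0$, with $\eta_0$ unramified and $\eta_0^2=1$.

\begin{lemma}\label{eta}
One can choose the $\eta_i$ so that $W_1\simeq W$ and $\eta_{2,\mathfrak q}=\eta_0$, and so that every other component $\eta_{i,\ell}$ at a non-split $\ell\in\Sigma$ is ramified and of $\ell$-power order.
\end{lemma}
\begin{proof}
Let $\mathsf B\supset\K$ be $D$ or $M_2(\Q)$, and consider the representation of $\mathsf B^\times$ attached to $f$. Let $\ell\in\Sigma$ be non-split. If $\mathsf B_\ell$ is split, all but finitely many characters of $\K_\ell^\times/\Q_\ell^\times$ occur in the local component \cite{TS}. We choose one that is ramified and of $\ell$-power order. On $D_q^\times$ the local component is a character, which restricts to $\eta_0$. Take a vector $\varphi\ne0$ that transforms by these characters, is fixed outside $\Sigma$ by the units of a maximal order containing $\cO_\K$, and has lowest weight at infinity.

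Suppose that all $\mathsf B^\times(\Q_p)$-translates of $\varphi$ vanish on $\A_\K^\times$. By strong approximation $\varphi$ then vanishes on $\mathsf B^\times(\Q)\mathsf B^1(\A)\A_\K^\times$, which is the kernel of $\chi_{\K/\Q}\circ\mathrm{Nrd}$. So $f$ has CM by $\K$. This is impossible, as $f$ is special at $q$.

Hence some translate has a non-zero toric period against some character. By \cite{Wa} the central value for that character is non-zero. By \cite{TS} its finite local signs are $-1$ exactly where $\mathsf B$ ramifies. Take $\eta_2$ from $D$, and take $\eta_1=\eta_3^{-1}$ from $M_2(\Q)$. Then $q$ is the only finite place where $W_1$ is anisotropic.
\end{proof}

Let $\Pi$ be the resulting representation of $G'$. We have $\Pi_p=\Ind(\alpha')$, where
\[\alpha'=(\eta_{1,v_0}|\cdot|^{-1},\ \eta_{2,v_0},\ \eta_{3,v_0}|\cdot|)\]
takes values in $p$-adic units. The resulting representation of $H$ lies in the pullback of $\pi_f^D$ along $H\to D^\times/\mathbb G_m$ \cite{LL}. Choose $\cO$-valued forms $f_H$ and $\Phi$ in these two representations, spherical outside $\Sigma$ and standard at $p$, so that the period is non-zero on the copy of $\pi_p\otimes\Pi_p$ they generate.

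We now deform $f_H$. The family $\f$ transfers to an $\I$-adic ordinary eigenform on $D^\times$ \cite{Hi88}. As $\I_\wp$ is a discrete valuation ring, we may assume that it is non-zero at $f$. Twist it to have trivial central character. Some fixed combination of its prime-to-$p$ translates, pulled back to $H$, specializes to a non-zero multiple of $f_H$. Average this combination over $H(\Z_\ell)$ at the finitely many $\ell\notin\Sigma$ where it is not spherical, and clear denominators. Finally multiply by $\nu\circ\det$, where $\nu$ is viewed on $\U(1)$ through $x\mapsto x/\bar x$.

This gives an $\I[[\Gamma^-]]$-adic form $\f_H$ on $H$. Its specialization at $\phi\in\cX^-$ is spherical outside $\Sigma$, has base change $\pi_\K$, and is the image of the standard vector of $\pi_p$. Put
\[\cB(\varphi,\varphi')=\int_{H(\Q)\backslash H(\A)}\varphi\,\varphi' .\]
Let $\cB_\phi$ be the pairing on $\pi_p\otimes\Pi_p$ defined by $\cB$ and the translates of $\f_{H,\phi}$ and $\Phi$. By construction,
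\begin{equation}\label{nonzero}
\cB_\phi\neq0\quad\text{at the point }\phi=(f,\ \nu=1).
\end{equation}
Fix a neat subgroup $J^p=\prod J_\ell\subset G'(\A_f^p)$, hyperspecial outside $\Sigma$, such that $J^p$ fixes $\Phi$ and $J^p\cap H$ fixes $\f_H$. The groups $J_\ell$, $J_\ell\cap H$, $G'(\mathbb R)$ and $H(\mathbb R)$ are given volume one.

\section{Klingen--Eisenstein Series}
Fix $\phi\in\cX$, and let $\pi$ be the representation generated by $\f_{H,\phi}$. We consider $\pi$-valued functions $F$ on $G(\A)$ that transform on the left under $P$ by $(a,h)\mapsto\tau(a)|a|_\K^{s+3/2}\pi(h)$. We choose $F$ place by place. Each local section depends linearly on the inducing vector, so it does not matter that $\f_{H,\phi}$ need not be a pure tensor.

\subsection{Archimedean Picture}
Put $F_\infty(g)=\langle ge_4,e_0\rangle^{-\kappa}$. This is holomorphic of weight $\kappa$. It transforms under $P$ by $\bar a^\kappa=\tau_\infty(a)|a|_\K^{s+3/2}$, and it equals $1$ on $G'(\mathbb R)$.

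\subsection{$\ell$-adic Picture}
For $\ell\in S$ the set $P(\Q_\ell)J_\ell$ is open and closed in $G(\Q_\ell)$. Let $F_\ell$ be supported on it and equal to the inducing vector on $J_\ell$. The family has fixed level at $\ell$, so $F_\ell$ is invariant under an open subgroup independent of $\phi$. We choose $U^p$ accordingly. For $\ell\notin\Sigma$ let $F_\ell$ be the spherical section.

\begin{lemma}\label{unr}
For $\ell\notin\Sigma$,
\[\int_{H(\Q_\ell)\backslash G'(\Q_\ell)}\cB(F_\ell(g),g\Phi)\,dg=\frac{L_\ell(s+\frac12,\Pi_\K\times\tau)}{L_\ell(s+1,\pi_\K^\vee\times\tau)L_\ell(2s+1,\tau')}\,\cB(F_\ell(1),\Phi).\]
\end{lemma}
\begin{proof}
We use the unramified doubling integral twice \cite[Theorem 3.1]{Li}. It concerns the spherical Siegel section on $\U(m,m)$ with character $\tau|\cdot|^{u+m/2}$. Restricted to $\U(m)\times1$, this section acts on the spherical vector of a representation $\Pi'$ by the scalar
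\[L(u+\tfrac12,\Pi'_\K\times\tau)\Big/\prod_{i=0}^{m-1}L(2u+m-i,\tau'\chi_{\K/\Q}^i).\]
Now $V\oplus(-W)=V'\oplus(-V')$, and the diagonal of $V'$ is the sum of $\K e_0$ and the diagonal of $W$. Let $\mathcal F$ be the section for this space with $u=s$, and put $\varphi=F_\ell(1)$. Then
\[\tilde F(g)=\int_{H(\Q_\ell)}\mathcal F(h^{-1}g,1)\,\pi(h)\varphi\,dh\]
is a spherical section on $G(\Q_\ell)$. So $\tilde F=c_2F_\ell$, where $c_2$ is the scalar for $m=2$, $u=s+\frac12$ and $\pi^\vee$. On the other hand,
\[\int_{H\backslash G'}\cB(\tilde F(g),g\Phi)\,dg=\int_{G'}\mathcal F(g,1)\,\cB(\varphi,g\Phi)\,dg=c_3\,\cB(\varphi,\Phi),\]
where $c_3$ is the scalar for $m=3$, $u=s$ and $\Pi$. All the integrals converge since $s\ge\frac52$. The stated factor is $c_3/c_2$.
\end{proof}

\subsection{$p$-adic Picture}
Let $\varrho=\Ind(\alpha_1,\alpha_2,\alpha_3)$. By induction in stages, we may also view $v\in\varrho$ as a $\pi_p$-valued function on $\GL_3(\Q_p)$. The parabolic $w_0^{-1}Pw_0$ stabilizes $\Q_pe_3\subset V'_{v_0}$. So by \eqref{local}, the rule $F(w_0g)=F^\flat(g)(1)$ identifies local sections $F$ with $\varrho$-valued functions $F^\flat$ such that
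\[F^\flat\left(\left(\begin{smallmatrix}a&x\\0&d\end{smallmatrix}\right)g\right)=\beta(d)\varrho(a)F^\flat(g).\]

Let $\Psi$ be a Schwartz function of a row vector $y\in\Q_p^3$, and let $v\in\varrho$. Choose a compact open subgroup $J\subset\GL_3(\Q_p)$ that fixes $\Psi$ and $v$ and on which $\beta\circ\det$ is trivial. For $A\in M_3(\Q_p)$ let $\psi_J(A)$ be the average of $\psi(-\tr kA)$ over $k\in J$. This is a Schwartz function, with Fourier transform $\mathbf 1_J/\vol(J)$. Regard $\psi_J\otimes\Psi$ as a function of the $4\times3$ matrix $\left(\begin{smallmatrix}A\\y\end{smallmatrix}\right)$. Define a Godement section $j(\Psi,v)$ by
\[j(\Psi,v)^\flat(g)=\beta(\det g)\int_{\GL_3(\Q_p)}(\psi_J\otimes\Psi)\left(g^{-1}\left(\begin{smallmatrix}h\\0\end{smallmatrix}\right)\right)\beta(\det h)^{-1}\varrho(h)v\,dh .\]
Here $dh$ is $|\det h|^{-3}$ times the self-dual additive measure. The integral converges absolutely. The substitutions $h\mapsto hk$ with $k\in J$ show that it does not change when $J$ shrinks.

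\begin{lemma}\label{God}
\begin{itemize}
\item[(1)] $n(x)\,j(\Psi,v)=j(\psi(yx)\Psi(y),v)$. Hence $[\mathcal C]\,j(\Psi,v)=j(\mathbf 1_{\mathcal C}\Psi,v)$.
\item[(2)] $\diag(a,d)\,j(\Psi,v)=\beta(d)\,j(\Psi(d^{-1}ya),\varrho(a)v)$ for $a\in\GL_3(\Q_p)$.
\item[(3)] $j(\Psi,v)(w_0)=\gamma_\phi^{-1}\Psi(0)v(1)$, where $\gamma_\phi=\gamma(1,\pi_p\otimes\mu_2^{-1})\,\gamma(1,\mu_1\mu_2^{-1})$.
\item[(4)] Suppose that $h\mapsto\Psi(e_3^*h)v(h)$ has compact support modulo $\GL_2$. Then for $\Phi'\in\Pi_p$,
\[\int_{\GL_2\backslash\GL_3}\cB_\phi(j(\Psi,v)(g),g\Phi')\,dg=\gamma(\tfrac12,\Pi_p^\vee\otimes\mu_2^{-1})^{-1}\int_{\GL_2\backslash\GL_3}\Psi(e_3^*h)\,\cB_\phi(v(h),h\Phi')\,dh .\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) The element $n(x)^{-1}$ replaces $A$ by $A-xy$. For small $J$ and $y$ in the support of $\Psi$, we have $\psi_J(A-xy)=\psi_J(A)\psi(yx)$.

(2) Substitute $h\mapsto ha$. This only conjugates $J$.

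(3) At $g=1$ the integral is $\Psi(0)$ times the Godement--Jacquet integral of $\psi_J$ at the point $1$, for the normalized induction $(\pi_p\times\mu_1)\otimes\mu_2^{-1}$. The integral of the Fourier transform acts on $v$ as the identity. Apply the functional equation \cite[\S3]{GJ}.

(4) For $g\in\GL_3$ the matrix $g^{-1}w_0\left(\begin{smallmatrix}h\\0\end{smallmatrix}\right)$ has blocks $A=g^{-1}h$ and $y=e_3^*h$. Put $g=ha^{-1}$. The left side becomes the integral on the right, with $\Phi'$ replaced by
\[\int\psi_J(a)\,\beta(\det a)^{-1}\,a^{-1}\Phi'\,da .\]
The double integral converges absolutely, by the support condition and because automorphic forms on $G'$ are bounded. The last display is the Godement--Jacquet integral for $\Pi_p^\vee\otimes\mu_2^{-1}$ at $\frac12$. Take $J$ fixing $\Phi'$ and apply the functional equation again.
\end{proof}

Let $v_\circ\in\varrho$ be the standard vector, and put
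\[F_p=\gamma_\phi\cdot j(\mathbf 1_{\Z_p^3},v_\circ).\]
By (3), $F_p(w_0)$ is the standard vector of $\pi_p$. By (1) and (2), $F_p$ is $\mathsf N(\Z_p)$-invariant.

We also have $U_tF_p=\alpha_\phi(t)F_p$. Indeed, by (1) the sum over the elements $n(x)$ cuts $\mathbf 1_{\Z_p^3}(d^{-1}ya)$ back to $\mathbf 1_{\Z_p^3}$, and multiplies it by $|\det(a/d)|^{-1}$. The sum over the unipotent elements of $\GL_3$ turns $\varrho(a)v_\circ$ into $(\alpha_1,\alpha_2,\alpha_3)(a)\,v_\circ$. The remaining factor is $\beta(d)d^{-\kappa}=\alpha_4(d)$.

\subsection{Global Picture}
Let $E_\phi(g)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}F(\gamma g)(1)$. The sum converges absolutely because $s>\frac32$, so $E_\phi$ is a form of weight $\kappa$. Its constant term is $F$, since the intertwined term has an exponent at infinity that holomorphy excludes.

The Satake parameters of $E_\phi$ are those of $\sigma_{0,\phi}$. So $\mathcal H$ acts on $E_\phi$ through $\phi\circ\lambda$, where $\lambda:\mathcal H\to R$ is given by $\sigma_0$ and by $\lambda(U_t)=\alpha(t)$. Define the Eisenstein ideal by
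\[\cE=\lambda(\mathrm{Ann}_{\mathcal H}\cM^0)\subseteq R.\]

\begin{proposition}\label{fam}
For every $r\in\cE$ there is $\mathbf E\in\cM$ with $\mathbf E_\phi\doteq\phi(r)E_\phi$ for all $\phi\in\cX$.
\end{proposition}
\begin{proof}
Let $g\in G(\A_f^p)$. Either $F(gw_0)=0$ for all $\phi$, or $F(gw_0)=\tau(a)|a|_\K^{\kappa/2}\,h\f_{H,\phi}$ for some prime-to-$p$ pair $(a,h)$ independent of $\phi$. So the constant terms of the $E_\phi$ are the specializations of $R$-adic ordinary forms on $H$. By Theorem \ref{Hida}(2), after scaling all $E_\phi$ by one constant, there is $\mathbf F\in\cM$ with $\mathbf F_\phi-E_\phi\in\cM^0_\phi$ for all $\phi$. Write $r=\lambda(t)$ with $t\cM^0=0$, and take $\mathbf E=t\mathbf F$.
\end{proof}

\section{The Period over $\U(3)$}
\subsection{Test Vectors}
Let $n$ be so large that $\alpha'$ is trivial on $1+p^n\Z_p$. Let $\cX_n\subset\cX$ be the finite set of points where $\alpha_1,\alpha_2,\alpha_3$ are trivial on $1+p^n\Z_p$. Define $\cX_n^-\subset\cX^-$ in the same way, using $\alpha_1,\alpha_2$. Put
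\[a_n=\diag(p^{2n},p^n,1),\qquad z=\begin{pmatrix}1&1&1\\0&1&0\\1&0&0\end{pmatrix},\]
and define subgroups of $\GL_3(\Z_p)$ by
\[I_n=\{h:\ h\equiv1\bmod p^n,\ h_{13}\equiv0\bmod p^{2n}\},\qquad J_n=I_n\cap z^{-1}I_nz .\]
Note that $a_n\in H(\Q_p)$. Let $\Psi_n$ be the characteristic function of $e_3^*+p^n\Z_p^3$, and put
\[v_n=\alpha(a_n)^{-1}a_nv_\circ,\qquad\f_n=\alpha(a_n)^{-1}a_n\f_H,\qquad\Phi_n=\alpha'(a_n)^{-1}z^{-1}a_n\Phi .\]
The forms $\f_n$ and $\Phi_n$ are integral, because $\alpha$ and $\alpha'$ take unit values.

We write $\natural$ for the scalar function that represents a vector in its induced model. At a point of $\cX_n$, each of $v_n^\natural$ and $g\mapsto\Phi_n^\natural(gz)$ is supported on $B^-I_n$ and equals $1$ on $I_n$. The function $\f_{n,\phi}^\natural$ is the restriction of $v_n^\natural$ to $\GL_2$. The group $J_n$ fixes $\Psi_n$, $v_n$ and $\Phi_n$.

\begin{lemma}\label{frame}
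For $h\in\GL_3(\Q_p)$ we have $\Psi_n(e_3^*h)\,v_n^\natural(h)\,\Phi_n^\natural(zh)=\mathbf 1_{J_n}(h)$.
\end{lemma}
\begin{proof}
The product equals $1$ on $J_n$. Suppose it is non-zero at $h$, and let $z_1=(1,1,1)$. Then $h$ moves each of the flags $\langle e_1^*\rangle\subset\langle e_1^*,e_2^*\rangle$ and $\langle z_1\rangle\subset\langle z_1,e_2^*\rangle$ to a flag congruent to it modulo $p^n$. The two planes meet in $\langle e_2^*\rangle$. So $h$ sends each of $e_1^*,e_2^*,z_1$ to a scalar multiple of a vector congruent to it modulo $p^n$. Since $e_3^*=z_1-e_1^*-e_2^*$ and $e_3^*h\equiv e_3^*$, the three scalars are $\equiv1$. Thus $h\equiv1\bmod p^n$. An element of $B^-I_n$ with this property lies in $I_n$. Applying this to $h$ and to $zhz^{-1}$ gives $h\in J_n$.
\end{proof}

The same argument shows that $(1,z)$ has trivial stabilizer in $\GL_2$, acting on the product of the flag varieties of $\GL_2$ and $\GL_3$. So it lies in the open orbit. For $\phi\in\cX^-$, both $\pi_p$ and $\Pi_p$ are irreducible unitary principal series. The integral over the open orbit therefore converges absolutely \cite[Proposition 1.4]{LLSS}, and the space of invariant pairings has dimension at most one \cite{AGRS}. Hence there is a number $c(\phi)$ such that
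\begin{equation}\label{open}
\cB_\phi(\varphi,\varphi')=c(\phi)\int_{\GL_2(\Q_p)}\varphi^\natural(u)\,\varphi'^\natural(zu)\,du .
\end{equation}

We shall use Chevalley's lemma: in a complete noetherian local ring, a decreasing sequence of ideals with zero intersection tends to zero.

\begin{lemma}\label{P}
There is a non-zero $\cP\in\I[[\Gamma^-]]$ with $\phi(\cP)=c(\phi)$ for all $\phi\in\cX^-$.
\end{lemma}
\begin{proof}
Let $\cP_n=\sum_u\f_n(u)\Phi_n(u)$, summed over fixed representatives of $H(\Q)\backslash H(\A_f)/(H\cap J^pJ_n)$. For $\phi\in\cX_n^-$, formula \eqref{open} and the restriction of Lemma \ref{frame} to $\GL_2$ give
\[\phi(\cP_n)=\vol(H\cap J_n)^{-1}\,\cB(\f_{n,\phi},\Phi_n)=c(\phi).\]
The ideals of the finite sets $\cX_n^-$ have zero intersection. So the $\cP_n$ converge by Chevalley's lemma. The limit is non-zero by \eqref{nonzero}.
\end{proof}

\subsection{Evaluating the Integral}
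Let $\mathcal C_n=(e_3^*+p^n\Z_p^3)a_n\subset\Z_p^3$. Fix representatives $g$ of $G'(\Q)\backslash G'(\A_f)/J^pJ_n$, and put
\[\ell_n(E)=\sum_g([\mathcal C_n]E)(ga_n)\,\Phi_n(g).\]

\begin{proposition}\label{period}
For $\phi\in\cX_n$,
\[\ell_n(E_\phi)\doteq\frac{\phi(\alpha(a_n)\cP)}{\phi(\cL^\Sigma\zeta^S)}\cdot\frac{L^\Sigma(s+\frac12,\Pi_\K\times\tau)}{\gamma(\frac12,\Pi_p^\vee\otimes\mu_2^{-1})}.\]
\end{proposition}
\begin{proof}
By Lemma \ref{God}(1),(2), the form $E'=a_n[\mathcal C_n]E_\phi$ is the Eisenstein series of the section $F'$ obtained by replacing $F_p$ with $\gamma_\phi\,\alpha_\phi(a_n)\,j(\Psi_n,v_n)$. It is invariant under $J^pJ_n$ and $G'(\mathbb R)$. So by \eqref{Witt},
\[\vol(J_n)\,\ell_n(E_\phi)=\int_{G'(\Q)\backslash G'(\A)}E'\,\Phi_n=\int_{H(\A)\backslash G'(\A)}\cB(F'(g),g\Phi_n)\,dg .\]
The places in $S\cup\{\infty\}$ contribute $1$. The places outside $\Sigma$ contribute the factors of Lemma \ref{unr}.

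At $p$, identify $\GL_2\backslash\GL_3$ with the pairs $(e_3^*h,h^{-1}e_3)$ whose product is $1$. On the support of $\Psi_n(e_3^*h)v_n(h)$ this pair is congruent to $(e_3^*,e_3)$ modulo $p^n$. So Lemma \ref{God}(4) applies. By \eqref{open} and Lemma \ref{frame}, the integral it leaves is
\[c(\phi)\int_{\GL_3(\Q_p)}\Psi_n(e_3^*h)\,v_n^\natural(h)\,\Phi_n^\natural(zh)\,dh=c(\phi)\vol(J_n).\]
Finally, by \eqref{L} and \eqref{D}, the factor $\gamma_\phi$ and the two $L$-values in the denominator of Lemma \ref{unr} combine to $\phi(\cL^\Sigma\zeta^S)^{-1}$.
\end{proof}

\section{$p$-adic Interpolation}
\subsection{The Numerator}
Let $\nu'$ be a finite order character of $\Gamma^-$. We may replace $\Phi$ by $\Phi\cdot(\nu'\circ\det)$. This changes neither $J^p$ nor $E_\phi$. It replaces $\eta_i$ by $\eta_i\nu'$, and it replaces $\cP(\nu)$ by $\cP(\nu\nu')$.

The last fraction in Proposition \ref{period} is then a product of three values $L^\Sigma(0,\eta_i\nu'\chi_{3,\phi})$, each divided by its $\gamma$-factor at $\bar v_0$. The infinity types are $(m-1,\kappa-1-m)$ with $|m|\leq1$. These are exactly the values interpolated by Katz's measure \cite{Ka78,HT}, with the Euler factors at $S$ removed.

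By Lemma \ref{eta}, the only non-trivial Euler factor removed at a non-split place is
\[\mathsf e=1-\eta_0\chi_3(\Fr_{\mathfrak q})\in\cO[[\Gamma^+]].\]
It is independent of $\nu'$. If $q$ is inert, then $\eta_0\chi_3(\Fr_{\mathfrak q})=\Theta(\Fr_q)$. If $q$ is ramified, its square is $\Theta(\Fr_q)$. In both cases \eqref{zeta} shows that
\begin{equation}\label{e}
\mathsf e\cdot\zeta^{S\setminus\{q\}}\quad\text{divides}\quad\zeta^S .
\end{equation}
So the fraction is interpolated by $\mathsf e\cdot\mathcal N(\theta,\nu')$. Here $\mathcal N\in\cO[[\Gamma^+\times\Gamma^-]]$ is a product of three Katz functions, of Euler factors at split places, and of a unit.

\begin{lemma}\label{Katz}
For every $p$-adic character $\theta$ of $\Gamma^+$, the power series $\mathcal N(\theta,\cdot)$ is non-zero.
\end{lemma}
\begin{proof}
It is enough to show that $\mathcal N(1,\cdot)$ has $\mu$-invariant zero. This holds for the Euler factors, since split places are finitely decomposed in the anticyclotomic tower. By \cite[Theorem B]{Hs2} it holds for a Katz function under two conditions on the branch character. It must be residually non-trivial at each non-split place of its conductor, and its restriction to $\A_\Q^\times$ must not be congruent to $\chi_{\K/\Q}\omega$. The first holds by Lemma \ref{eta}, because $\xi$ is unramified at non-split places. The second holds because that restriction is unramified outside $p$.
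\end{proof}

\subsection{The Denominator}
\begin{proposition}\label{lower}
For $\fP$ as in Theorem \ref{T3}, we have $\ord_\fP(\cL^\Sigma\zeta^S)\leq\ord_\fP(\mathsf e\,\cE)$.
\end{proposition}
\begin{proof}
Fix $r\in\cE$ and $\nu'$, and adjoin the values of $\nu'$ to $\cO$. Let $d\in R$ be a denominator of $\cL$. Apply $\ell_n$ to the form $\mathbf E$ of Proposition \ref{fam}. By Lemma \ref{ST} and Proposition \ref{period}, there are an integer $k$ independent of $n$ and elements $y_n\in R\hat\otimes\cO_{\C_p}$ such that $y_na=b$ on $\cX_n$, where
\[a=d\,\cL^\Sigma\zeta^S,\qquad b=p^kd\,r\,\mathsf e\,\cP(\nu\nu')\,\mathcal N(\theta,\nu').\]
Let $\mathfrak a_n\subset R$ be the ideal of $\cX_n$. As $\cX_n$ is Galois stable, $(R/\mathfrak a_n)\otimes\cO_{\C_p}$ embeds in the functions on $\cX_n$. By faithful flatness, $b\in aR+\mathfrak a_n$. By Chevalley's lemma, $b\in aR$.

It remains to choose $\nu'$. Since $\fP\cap\I=0$, there is a characteristic zero point $x$ of $R/\fP$ at which some non-zero coefficient of $\cP\in\I[[\Gamma^-]]$ does not vanish. At $x$, both $\cP(\nu\nu')$ and $\mathcal N(\theta,\nu')$ are non-zero Iwasawa functions of the single variable $\nu'$. They have finitely many zeros, so some $\nu'$ of finite order is a zero of neither. For this $\nu'$ both factors are units at $x$, and hence at a prime above $\fP$. So $\ord_\fP(\cL^\Sigma\zeta^S)\leq\ord_\fP(\mathsf e\,r)$.
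\end{proof}

\section{Proof of the Theorems}
\subsection{Galois Theoretic Argument}
\begin{proposition}\label{upper}
For $\fP$ as in Theorem \ref{T3}, we have $\ord_\fP(\mathsf e\,\cE)\leq\len X^\Sigma_\fP+\ord_\fP\zeta^S$.
\end{proposition}
\begin{proof}
We may assume that $X^\Sigma_\fP$ has finite length and, by \eqref{e}, that $\cE\subseteq\fP$. Let $A$ be the localization of $\T$ at the preimage of $\fP$ under $\lambda:\T\to R/\cE$. Let $\fI$ be the kernel of $A\to R_\fP/\cE R_\fP$. The reduced ring $A$ embeds in a product $\mathbb F$ of algebraically closed fields, one for each component. The pseudo-character is the trace of a semisimple representation $\sigma:G_{\K,\Sigma}\to\GL_4(\mathbb F)$, and $\tr\sigma\equiv\tr\sigma_0\bmod\fI$.

The trace form on the image of the group algebra is non-degenerate. This has two consequences. The matrix entries of $\sigma$ are continuous functions with values in finite $R$-modules. And an element of $\T[G_{\K,\Sigma}]$ that acts as zero at all classical points acts as zero in $\sigma$.

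\medskip\noindent\emph{Step 1: matrix entries.}
By Lemma \ref{dist}, choose $u\in R[G_{v_0}]$ with the $\delta_i(u)$ distinct modulo $\fP$. Put
\[\e_i=\prod_{k\neq i}\frac{u-\delta_k(u)}{\delta_i(u)-\delta_k(u)} .\]
By Theorem \ref{Gal}(1), the $\sigma(\e_i)$ are orthogonal idempotents of trace one. We choose a basis in which they are the diagonal matrix units, and we do the same for $\sigma_0$.

At a classical point the numerator of $\e_4$ kills the three-dimensional step of the flag, so it has rank at most one. An operator $e$ of rank at most one satisfies $e(y-y^\dagger)e^\dagger=0$, where $\dagger$ is the adjoint for a symmetric form. Therefore in $\sigma$
\begin{equation}\label{ids}
\e_4\,g=\delta_4(g)\,\e_4\quad(g\in G_{v_0}),\qquad\e_4\,(g-g^*)\,\e_4^*=0\quad(g\in G_\K).
\end{equation}

Let $A_{ij}\subset\mathbb F$ be the $A$-module spanned by the entries $\sigma_{ij}(g)$. We have $\sigma_{ii}(y)=\tr(\e_iy)$ and $\sigma_{ij}(y)\sigma_{ji}(y')=\tr(\e_iy\e_jy')$. So $A_{ii}=A$ and $A_{ij}A_{jk}\subseteq A_{ik}$. Comparing with $\sigma_0$ modulo $\fI$ gives
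\[A_{13}A_{31}\subseteq\fI,\qquad\sigma_{33}\equiv\chi_3,\qquad\sigma_{44}\equiv\chi_4 .\]
Since $\f$ has no CM and $\fP\cap\I=0$, the representation $\rho$ is absolutely irreducible modulo $\fP$. So some product $\rho_{12}(y)\rho_{21}(y')$ is a unit. Rescale the bases so that $\sigma_{12}(y)=\rho_{12}(y)=1$. Then $A_{12}=A_{21}=A$, and the upper left block of $\sigma$ is congruent to $\rho$ modulo $\fI$.

Put $B=A_{41}=A_{42}$ and $C=A_{43}$. Define finite $R_\fP$-modules
\[Z_1=B/(\fI B+CA_{31}),\qquad Z_2=C/(\fI C+BA_{13}).\]

\medskip\noindent\emph{Step 2: $\len Z_1\leq\len X^\Sigma_\fP$.}
By matrix multiplication, $g\mapsto(\sigma_{41}(g),\sigma_{42}(g))\rho(g)^{-1}$ is a cocycle with values in $\mathrm{Hom}(\rho,\chi_4)\otimes Z_1$. It vanishes on $G_{v_0}$ by \eqref{ids}. Its coordinates span a finite $R$-module $Z$ with $Z_\fP=Z_1$. Composing with elements of $Z^*=\mathrm{Hom}_R(Z,R^*)$ gives a map $Z^*\to(X^\Sigma)^*$. A coboundary that vanishes on $G_{v_0}$ comes from $H^0(G_{v_0},\mathbf A)$. So by Lemma \ref{dist} the kernel of this map is killed by an element outside $\fP$. Dually, $X^\Sigma_\fP$ surjects onto $Z_1$.

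\medskip\noindent\emph{Step 3: $\len Z_2+\ord_\fP\mathsf e\leq\ord_\fP\zeta^S$.}
In the same way $b=\sigma_{43}/\chi_3$ is a cocycle with values in $\vartheta\otimes Z_2$ that vanishes on $G_{v_0}$. We have $\chi_3(g^*)=\chi_4(g)$. Hence $\sigma_{33}(\e_4^*)\equiv1$, and $\sigma_{43}(g^*)=-\chi_3(g)b(cgc)$ in $Z_2$. The $(4,3)$ entry of the second identity in \eqref{ids} now reads
\[b(g)+b(cgc)=(1-\vartheta(g))\,\sigma_{43}(\e_4^*).\]
Since $\vartheta(c)=-1$, the class of $b$ is invariant under $c$. It therefore descends to $\Q$. As in Step 2, $Y^S_\fP$ surjects onto $Z_2$. If $\mathsf e\notin\fP$, Lemma \ref{Y} gives the claim.

Suppose that $\mathsf e\in\fP$. By \eqref{e} and Lemma \ref{Y}, it suffices to show that $b$ is unramified at $\mathfrak q$. Modulo $\fP$, the constituents of $\sigma_0|_{G_{\mathfrak q}}$ are now $\eta_0,\eta_0,\eta_0\epsilon,\eta_0\epsilon$. The residue field of $A$ has characteristic zero. So on each component inertia acts unipotently, and the monodromy operator has square zero.

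Suppose it has rank two on some component. Then the Frobenius-semisimple Weil--Deligne representation is $(\mathrm{St}\otimes\eta'\oplus\mathrm{St}\otimes\eta'')\otimes|\cdot|^{1/2}$, with $\eta',\eta''$ unramified and congruent to $\eta_0$. By self-duality, either $\eta'\eta''=1$, or both characters have square one. In the second case both equal $\eta_0$, so again $\eta'\eta''=1$. This shape persists at a dense set of classical points of the component, contrary to Theorem \ref{Gal}(4).

Thus $m=\sigma(g)-1$ has rank at most one, where $g\in\mathcal I_{\mathfrak q}$ generates the pro-$p$ quotient of inertia. As $\fP\cap\I=0$, the representation $\rho$ is ramified at $\mathfrak q$ modulo $\fP$. So $m_{ij}$ is a unit for some $i,j\leq2$. The relation $m_{43}m_{ij}=m_{4j}m_{i3}$ gives $m_{43}\in BA_{13}$, that is, $b(g)=0$.

\medskip\noindent\emph{Step 4: $B\oplus C$ is a faithful $A$-module.}
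Otherwise $B$ and $C$ vanish on some component. There $\delta=\sigma_{44}$ is a character, and it is a constituent of $\sigma$ that restricts to $\delta_4$ on $G_{v_0}$. By self-duality $\epsilon\delta^{-c}$ is also a constituent. It is congruent to $\chi_3$, so it restricts to $\delta_3$. Hence $\delta\delta^c$ restricts to $\epsilon\delta_4/\delta_3$.

Specialize at a point of the normalized component above a classical point. There $\delta\delta^c$ is an algebraic character invariant under $c$, so it is $\epsilon^k$ times a character of finite order. Its restriction to $G_{v_0}$ shows that $|k|$ is unbounded as the weight becomes more regular. But Theorem \ref{Gal}(3) gives $|k|\leq4$.

\medskip\noindent\emph{Step 5: the determinant.}
Let $\varpi$ be a uniformizer of $R_\fP$. Write $Z_1=\bigoplus_iR_\fP/\varpi^{k_i}$ and $Z_2=\bigoplus_jR_\fP/\varpi^{l_j}$. Lift the generators to $x_i\in B$ and $y_j\in C$. Since $A_{13}A_{31}\subseteq\fI$, Nakayama's lemma gives
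\[B=\sum Ax_i+\sum A_{31}y_j,\qquad C=\sum Ay_j+\sum A_{13}x_i .\]
Expand $\varpi^{k_i}x_i\in\fI B+CA_{31}$ and $\varpi^{l_j}y_j\in\fI C+BA_{13}$ in these generators. We find that the column vector $(x_i,y_j)$ is killed by a square matrix
\[\begin{pmatrix}\diag(\varpi^{k_i})+\fI&A_{31}\\A_{13}&\diag(\varpi^{l_j})+\fI\end{pmatrix},\]
where each module stands for a block with entries in it. Every term of its determinant $\Delta$ has equally many factors from the two off-diagonal blocks. So
\[\Delta\in\varpi^{\len Z_1+\len Z_2}+\fI .\]
Now $\Delta$ kills every $x_i$ and $y_j$, so $\Delta=0$ by Step 4. Hence $\ord_\fP\cE\leq\len Z_1+\len Z_2$. Steps 2 and 3 finish the proof.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{T3}]
Combine Propositions \ref{lower} and \ref{upper}, and cancel $\zeta^S$. We get
\begin{equation}\label{main}
\ord_\fP\cL^\Sigma\leq\len X^\Sigma_\fP .
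\end{equation}
Now apply \eqref{imprim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The denominator of Hida's function divides the congruence number of the CM family \cite{Hi91}. Under (a) and (c), the anticyclotomic main conjecture \cite{HT,Hi06} identifies that number with the class number times the Katz function. So $\cL\in R$.

Restrict $\cL$ to the anticyclotomic line $\f=f$, $\Theta=1$. There Hida's formula and \cite[Theorem A]{Hs3} interpolate the same central values with the same periods, up to a unit. By \cite[Theorem B]{Hs3}, this function has $\mu$-invariant zero when $N$ is square-free, the character has split conductor, the signs are as in (d), and $\bar\rho_f|_{G_\K}$ is absolutely irreducible. The last condition follows from (b), since the image is irreducible and contains a non-trivial unipotent element.

Hence $\cL\notin\mathfrak m_\I R$. A height one prime $\fP$ with $\fP\cap\I\ne0$ lies in $\mathfrak m_\I R$, so $\ord_\fP\cL=0$. Theorem \ref{T3} covers all other height one primes.
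\end{proof}

The vanishing of the $\mu$-invariant also shows that no divisor of $\mathsf e$ divides $\cL$. So Theorem \ref{Gal}(4) is not needed for Theorem \ref{T1}.

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\xi$ is unramified outside $p$. The character $\xi|_{\A_\Q^\times}\omega^{-2}$ factors through $\Gamma_\Q$, has finite order, and has conductor dividing $p$. So it is trivial, and \eqref{main} applies.

Let $\mathfrak p\subset R$ be the preimage of a height one prime of $R/\wp R=\cO[[\Gamma_\K]]$ not containing $p$. A height one prime contained in $\mathfrak p$ either meets $\I$ in $0$ or equals $\wp R$. At $\wp R$ the function $\cL^\Sigma$ is a unit, by Section \ref{Lf}. As $R_{\mathfrak p}$ is normal, \eqref{main} gives
\[\mathrm{Fitt}(X^\Sigma)R_{\mathfrak p}\subseteq\cL^\Sigma R_{\mathfrak p}.\]
Reduce modulo $\wp$ and use Lemma \ref{dist}(2). This gives $\ord_{\mathfrak p}\cL_f^\Sigma\leq\len(X_f^\Sigma)_{\mathfrak p}$. The theorem follows from \eqref{imprim} for $f$.
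\end{proof}

\begin{thebibliography}{KMSW}\small
\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, Multiplicity one theorems, Ann. of Math. 172 (2010).
\bibitem[BC09]{BC09} J. Bella\"iche, G. Chenevier, Families of Galois representations and Selmer groups, Ast\'erisque 324 (2009).
\bibitem[BC11]{BC11} J. Bella\"iche, G. Chenevier, The sign of Galois representations attached to automorphic forms for unitary groups, Compos. Math. 147 (2011).
\bibitem[BP]{BP} R. Beuzart-Plessis, Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires, Compos. Math. 151 (2015); A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case, Ast\'erisque 418 (2020).
\bibitem[BCZ]{BCZ} R. Beuzart-Plessis, P.-H. Chaudouard, M. Zydor, The global Gan--Gross--Prasad conjecture for unitary groups: the endoscopic case, Publ. Math. IH\'ES 135 (2022).
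\bibitem[BCS]{BCS} A. Burungale, F. Castella, C. Skinner, Base change and Iwasawa main conjectures for $\GL_2$, arXiv:2405.00270.
\bibitem[BT]{BT} A. Burungale, Y. Tian, Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI, arXiv:2612.09147.
\bibitem[Car]{Car} A. Caraiani, Local-global compatibility and the action of monodromy on nearby cycles, Duke Math. J. 161 (2012).
\bibitem[CLW]{CLW} F. Castella, Z. Liu, X. Wan, Iwasawa--Greenberg main conjecture for non-ordinary modular forms and Eisenstein congruences on $\mathrm{GU}(3,1)$, Forum Math. Sigma 10 (2022).
\bibitem[CZ]{CZ} R. Chen, J. Zou, Arthur's multiplicity formula for even orthogonal groups and unitary groups, J. Eur. Math. Soc.
\bibitem[GPSR]{GPSR} D. Ginzburg, I. Piatetski-Shapiro, S. Rallis, $L$ functions for the orthogonal group, Mem. Amer. Math. Soc. 128 (1997).
\bibitem[GJ]{GJ} R. Godement, H. Jacquet, Zeta functions of simple algebras, Lecture Notes in Math. 260 (1972).
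\bibitem[Har]{Har} R. N. Harris, The refined Gross--Prasad conjecture for unitary groups, Int. Math. Res. Not. (2014).
\bibitem[Hi88]{Hi88} H. Hida, On $p$-adic Hecke algebras for $\GL_2$ over totally real fields, Ann. of Math. 128 (1988).
\bibitem[Hi91]{Hi91} H. Hida, On $p$-adic $L$-functions of $\GL(2)\times\GL(2)$ over totally real fields, Ann. Inst. Fourier 41 (1991).
\bibitem[Hi06]{Hi06} H. Hida, Anticyclotomic main conjectures, Doc. Math., Extra Vol. (2006).
\bibitem[HT]{HT} H. Hida, J. Tilouine, Anti-cyclotomic Katz $p$-adic $L$-functions and congruence modules, Ann. Sci. \'Ec. Norm. Sup. 26 (1993).
\bibitem[Hs1]{Hs1} M.-L. Hsieh, Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields, J. Amer. Math. Soc. 27 (2014).
\bibitem[Hs2]{Hs2} M.-L. Hsieh, On the $\mu$-invariant of anticyclotomic $p$-adic $L$-functions for CM fields, J. reine angew. Math. 688 (2014).
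\bibitem[Hs3]{Hs3} M.-L. Hsieh, Special values of anticyclotomic Rankin--Selberg $L$-functions, Doc. Math. 19 (2014).
\bibitem[JZ]{JZ} D. Jiang, L. Zhang, A product of tensor product $L$-functions of quasi-split classical groups of Hermitian type, Geom. Funct. Anal. 24 (2014).
\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.
\bibitem[Ka78]{Ka78} N. Katz, $p$-adic $L$-functions for CM fields, Invent. Math. 49 (1978).
\bibitem[Ka81]{Ka81} N. Katz, Serre--Tate local moduli, in Lecture Notes in Math. 868 (1981).
\bibitem[KMS]{KMS} D. Kazhdan, B. Mazur, C.-G. Schmidt, Relative modular symbols and Rankin--Selberg convolutions, J. reine angew. Math. 519 (2000).
\bibitem[LL]{LL} J.-P. Labesse, R. Langlands, $L$-indistinguishability for $\mathrm{SL}(2)$, Canad. J. Math. 31 (1979).
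\bibitem[Li]{Li} J.-S. Li, Non-vanishing theorems for the cohomology of certain arithmetic quotients, J. reine angew. Math. 428 (1992).
\bibitem[LLSS]{LLSS} J.-S. Li, D. Liu, F. Su, B. Sun, Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations, Sci. China Math. 66 (2023); arXiv:2109.05272.
\bibitem[Liu]{Liu} Y. Liu, Anticyclotomic $p$-adic $L$-functions for Rankin--Selberg product, preprint (2023).
\bibitem[Mok]{Mok} C. P. Mok, Endoscopic classification of representations of quasi-split unitary groups, Mem. Amer. Math. Soc. 235 (2015).
\bibitem[Ro]{Ro} J. Rogawski, Automorphic representations of unitary groups in three variables, Ann. of Math. Studies 123 (1990).
\bibitem[Sk]{Sk} C. Skinner, Galois representations associated with unitary groups over $\Q$, Algebra Number Theory 6 (2012).
\bibitem[SU]{SU} C. Skinner, E. Urban, The Iwasawa main conjectures for $\GL_2$, Invent. Math. 195 (2014).
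\bibitem[Th]{Th} J. Thorne, Automorphy lifting for residually reducible $l$-adic Galois representations, J. Amer. Math. Soc. 28 (2015).
\bibitem[TS]{TS} J. Tunnell, Local $\epsilon$-factors and characters of $\GL(2)$, Amer. J. Math. 105 (1983); H. Saito, On Tunnell's formula for characters of $\GL(2)$, Compos. Math. 85 (1993).
\bibitem[Wa]{Wa} J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie, Compos. Math. 54 (1985).
\bibitem[Wan]{Wan} X. Wan, Iwasawa main conjecture for Rankin--Selberg $p$-adic $L$-functions, Algebra Number Theory 14 (2020); arXiv:1408.4044.
\end{thebibliography}
\end{document}
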